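# Five-dimensional Einstein spacetimes whose Weyl spinor has a repeated factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find, locally and without any assumption of symmetry, all five-dimensional Einstein spacetimes whose Weyl polynomial has a repeated factor. These are the De Smet types $\underline{22}$ and $\underline{11}\,\underline{11}$. For type $\underline{22}$, the Bianchi identity says precisely that a two-form built algebraically from the Weyl tensor is a closed conformal Killing–Yano tensor. The solutions depend on three parameters, and we list their metrics. We also finish the classification of type $\underline{11}\,\underline{11}$ begun by Godazgar. The null case, which was left open, is solved explicitly. In the timelike case the published classification misses a family of twisting Einstein–Sasaki spacetimes.

## 1 Introduction

A four-dimensional spacetime is algebraically special when its Weyl spinor has a repeated factor. In five dimensions this notion has two inequivalent extensions. The scheme of Coley, Milson, Pravda and Pravdová (CMPP) uses aligned null directions [1]. That of De Smet asks how a quartic polynomial on Dirac spinors factorises [2].

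Few solutions have been classified in the second scheme. The Myers–Perry and Kerr–NUT–(A)dS metrics are of type $\underline{22}$ [4, 5], and De Smet obtained converse statements for metrics with prescribed isometries [2, 4]. Godazgar [3] treated type $\underline{11}\,\underline{11}$ without assuming symmetry. Such a Weyl tensor defines a causal vector $V$. For $V$ null, he showed that the solution is a type N Kundt spacetime, but did not determine the metric. For $V$ timelike, he concluded that it is a warped product.

The aim of this paper is to prove the following.

> Let $g$ be a smooth five-dimensional Lorentzian metric with $R_{ab}=4\lambda g_{ab}$, whose Weyl polynomial is non-zero and has a repeated factor at every point. Then each point of a dense open set has a neighbourhood isometric to an open subset of a spacetime in table 1. Conversely, every spacetime in the table is Einstein and has the stated type.

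| De Smet type | Solution | Metric | CMPP type |
|---|---|---|---|
| $\underline{22}$ | Kerr–NUT–(A)dS and a limit of it | (16), (17) | G, D |
| $\underline{22}$ | Schwarzschild, its bubble, products | (18), (19) | D |
| $\underline{22}$ | equal rotation parameters | (22) | G, D |
| $\underline{22}$ | bundles over two surfaces | (25) | G, D |
| $\underline{22}$ | null limits of the previous two | (23), (26) | II |
| $\underline{11}\,\underline{11}$ | Kundt waves | (32)–(34) | N |
| $\underline{11}\,\underline{11}$ | warped products | (37) | G |
| $\underline{11}\,\underline{11}$ | Einstein–Sasaki spacetimes | (38) | G |

*Table 1: Einstein spacetimes whose Weyl polynomial has a repeated factor.*

The closest results belong to the CMPP scheme. Bernardi de Freitas, Godazgar and Reall determined the Einstein spacetimes with a multiple aligned null direction and non-degenerate optical matrix [6], and degenerate cases are treated in [7]. The type D entries of the table are known from this work. It does not apply to type G, where there is no aligned direction, and it does not integrate the Kundt class, which contains our type II and N entries. The Kerr–NUT–(A)dS metrics [8] have also been characterised by a closed conformal Killing–Yano tensor [9, 10], and their curvature has been derived from its integrability conditions [11]. There the tensor is a hypothesis, whereas here it is deduced from the algebraic type. Most of the metrics in the table are known, at least up to analytic continuation. The new result is that the list is complete.

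We begin, in section 2, by showing that a Weyl polynomial with a repeated factor is a perfect square. The same argument excludes type 31, which was retained in [3].

In section 3 we treat type $\underline{22}$. We prove a five-dimensional analogue of the theorem of Walker and Penrose [12], and use it to show that a solution is fixed by a two-form and a vector at one point. We then find the metrics. The method of writing the curvature as the Hessian of an invariant function and applying Cartan's existence theorem is modelled on [13, 14].

In section 4 we treat type $\underline{11}\,\underline{11}$. We integrate the null case, and we correct the timelike case of [3].

Our conventions are as follows. All arguments are local. We identify vectors with one-forms and two-forms with skew endomorphisms, so that $(X\wedge Y)Z=\langle Y,Z\rangle X-\langle X,Z\rangle Y$. Also $\langle F,G\rangle=\frac12F_{ab}G^{ab}$ and $|X|^2=\langle X,X\rangle$, which may be negative. The curvature is
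$$R(X,Y)=\lambda\,X\wedge Y+C(X\wedge Y),\tag{1}$$
where $C$ is the Weyl operator. For an endomorphism $L$ in dimension at least three,
$$Y\wedge LX=X\wedge LY\ \text{ for all }X,Y\quad\Longrightarrow\quad L=0.\tag{2}$$
Indeed, wedging with $X$ gives $LX\propto X$, so $L$ is a scalar, and the scalar must vanish. Spinor conventions are in appendix A.

## 2 Weyl spinors with a repeated factor

### 2.1 Reality condition

A two-form $F$ acts on spinors as $\hat F=\frac14F_{ab}\Gamma^{ab}$ and defines the quadratic form $q_F(\psi)=(\psi,\hat F\psi)$. Every quadratic form arises from a unique complex $F$. Define the two-form $\beta_\psi$ by $\langle F,\beta_\psi\rangle=q_F(\psi)$. Up to a constant, the Weyl polynomial is $\Psi(\psi)=\langle C(\beta_\psi),\beta_\psi\rangle$, and $C\mapsto\Psi$ identifies complex Weyl tensors with quartics [2, 3].

There is an antilinear map $j$ on spinors, with $j^2=-1$, that commutes with $\hat F$ for all real $F$. For a polynomial $P$, let $\bar P(\psi)=\overline{P(j\psi)}$. Then $\bar q_F=q_F$ exactly when $F$ is real, and the reality condition of [3] is $\bar\Psi=\Psi$.

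If $\bar P=cP$, conjugating again gives $(-1)^{\deg P}=|c|^2$. Hence no linear factor of $\Psi$ is proportional to its conjugate, and linear factors occur in pairs of equal multiplicity. In particular, type 31 is impossible.

If $\Psi$ has a repeated factor, linear or quadratic, it follows that $\Psi$ is the square of a quadratic form. This form is proportional to its conjugate, so $\Psi=\pm q_F^2$ with $F$ real. Expanding the symmetrised product $F_{(AB}F_{CD)}$ gives
$$C=\pm C_F,\qquad \widehat{C_F(\beta)}=\tfrac13\big(\langle F,\beta\rangle\hat F-2\hat F\hat\beta\hat F\big).\tag{3}$$
The two-form $F$ is unique up to sign. It can be chosen smoothly, since $F\mapsto q_F^2$ is an immersion away from zero.

### 2.2 Normal forms

In a suitable frame, with $e_0$ timelike and $\ell=e_0+e_1$, a real two-form is one of
$$\sqrt x\,e_1\wedge e_2+\sqrt y\,e_3\wedge e_4,\qquad \sqrt{-x}\,e_0\wedge e_1+\sqrt y\,e_3\wedge e_4,\qquad \ell\wedge e_2+\sqrt y\,e_3\wedge e_4,\tag{4}$$
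where $x\le y$, $y\ge0$, and $x=0$ in the last case. We call $x$ and $y$ its eigenvalues. In each case $\det\hat F=(y-x)^2/16$.

The kernel of $\hat F$ is invariant under $j$, so $q_F$ has rank four or two. If $x\ne y$, then $q_F$ is irreducible and the type is $\underline{22}$. If $x=y$, the type is $\underline{11}\,\underline{11}$, and either $F=\ell\wedge e_2$, or $F$ is self-dual on the orthogonal complement of a timelike vector.

By [3], a type $\underline{22}$ tensor has CMPP type G, II or D according as $F$ has no, one, or at least two null eigendirections. The null and timelike cases of type $\underline{11}\,\underline{11}$ have types N and G. This gives the last column of table 1.

## 3 Classification of type $\underline{22}$ solutions

### 3.1 Bianchi identity

Let $\hat F$ be invertible and write $q=q_F$. By appendix A, the Bianchi identity for $C_F$ is
$$\Gamma^a\big(q(\psi)\,\nabla_a\hat F+(\nabla_aq)(\psi)\,\hat F\big)\psi=0\quad\text{for all }\psi.\tag{5}$$
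Put $\hat k=\hat F^{-1}$, $\chi=\hat F\psi$, $P(\chi)=(\chi,\hat k\chi)$ and $P_a(\chi)=(\chi,\nabla_a\hat k\,\chi)$. Then $P=-q$ and $P_a=\nabla_aq$, so (5) becomes
$$P_a(\chi)\,\Gamma^a\chi=P(\chi)\,M\chi,\qquad M=-\Gamma^a\hat F\,\nabla_a\hat k.\tag{6}$$
Pairing with $\chi$ gives $(\chi,M\chi)=0$. Thus $M$ is self-adjoint, so $M=s+\hat Z$ for a scalar $s$ and a vector $Z$.

Consider the equivariant map that sends a vector-valued quadratic form $p_a$ to $p_a(\chi)\Gamma^a\chi$. Its domain splits into irreducibles as $\mathbf{35}\oplus\mathbf{10}\oplus\mathbf5$. By the Fierz identity (A.2), on the last two summands
$$(\chi,\{\Gamma_a,\hat k\}\chi)\mapsto2(\chi,\hat k\chi)\chi,\qquad(\chi,[\Gamma_a,\hat\zeta]\chi)\mapsto0,$$
for any two-form $k$ and vector $\zeta$. The map does not vanish on the $\mathbf{35}$. Otherwise every element of its image would be proportional to $\chi$, whereas $Z_aP\mapsto P\hat Z\chi$. Its kernel is therefore the $\mathbf 5$, and (6) gives
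$$\nabla_a\hat k=Z_a\hat k+\tfrac12s\{\Gamma_a,\hat k\}+[\Gamma_a,\hat\zeta]\tag{7}$$
for some $\zeta$.

We substitute (7) into the definition of $M$. From (A.1),
$$\Gamma^a\hat F\{\Gamma_a,\hat k\}=6,\qquad\Gamma^a\hat F[\Gamma_a,\hat\zeta]=2[\hat F,\hat\zeta].$$
Hence $s+\hat Z=-\hat Z-3s-2[\hat F,\hat\zeta]$, that is, $s=0$ and $Z=-F\zeta$. It follows that
$$\nabla_a\log\det\hat k=\operatorname{tr}(\hat F\nabla_a\hat k)=4Z_a-4(F\zeta)_a=8Z_a.$$
So the term $Z_a\hat k$ in (7) is removed by passing to $(\det\hat k)^{-1/8}\hat k$.

Conversely, suppose that (7) holds with $s=0$ and $8Z=d\log\det\hat k$. The same trace gives $Z=-F\zeta$, so $M=\hat Z$ and (6) holds.

Therefore, with $\hat h=(\det\hat F)^{1/8}\hat F^{-1}$,
$$C_F\text{ satisfies the Bianchi identity}\iff\nabla_Xh=X\wedge\xi\ \text{ for some vector }\xi.\tag{8}$$
The right-hand side is the closed conformal Killing–Yano equation. Both implications are algebraic in $F$ and $\nabla F$ at a point.

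### 3.2 Existence and uniqueness

From now on $x<y$ denote the eigenvalues of $h$, and $\Delta=y-x=4(\det\hat h)^{1/2}$. Write $h=h_x+h_y$ for the two terms in (4). Regarded as functions on the space of two-forms, $x$ and $y$ have gradients $2h_x$ and $2h_y$.

We have $\hat F=(\det\hat h)^{-1/4}\hat h^{-1}$. The gradient of $(\det\hat h)^{-1/2}$ is $\frac12(\det\hat h)^{-1/2}\hat h^{-1}$. Differentiating again and comparing with (3) shows that its Hessian is $\frac34C_F$. Hence, for a constant $\mu\neq0$, the curvature operator is the Hessian of a function $\Phi$ with gradient $G$, where
$$\Phi(h)=\frac\lambda2(x+y)+\frac{\mu}{2\Delta},\qquad G=\Big(\lambda+\frac\mu{\Delta^2}\Big)h_x+\Big(\lambda-\frac\mu{\Delta^2}\Big)h_y.\tag{9}$$
Multiplying $h$ by a constant multiplies $\mu$ by its fourth power, so only the sign of $\mu$ is essential.

The Ricci identity for $h$ reads $[R(X,Y),h]=Y\wedge\nabla_X\xi-X\wedge\nabla_Y\xi$. On the other hand, differentiating $[G,h]=0$ with respect to $h$ gives
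$$[dG(X\wedge Y),h]=[X\wedge Y,G]=Y\wedge GX-X\wedge GY.$$
By (2), $\nabla_X\xi=GX$. We have obtained the closed system
$$\nabla_Xh=X\wedge\xi,\qquad\nabla_X\xi=GX,\qquad R(X,Y)=dG(X\wedge Y).\tag{10}$$

We now use Cartan's theorem [13, Theorem 2]. It concerns structure equations $d\omega^i=-\frac12C^i_{jk}(a)\,\omega^j\wedge\omega^k$ and $da^\alpha=F^\alpha_i(a)\,\omega^i$ with analytic coefficients. If $d^2=0$ is a formal consequence of them, then for any prescribed value of $a$ at a point there is a local solution, and it is unique up to diffeomorphism.

On the orthonormal frame bundle, (10) is such a system, with $a=(h_{ab},\xi_a)$. Apart from Lorentz equivariance, there are four conditions to check.

- The first Bianchi identity holds because $C_F$ is a Weyl tensor.
- The second Bianchi identity holds by (8).
- The Ricci identity for $h$ was checked above.
- Since $\nabla_XG=R(X,\xi)$, the Ricci identity for $\xi$ is $R(X,Y)\xi=R(X,\xi)Y-R(Y,\xi)X$. This is again the first Bianchi identity.

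The metric then descends from the frame bundle in the usual way.

In summary, *for each $\lambda$ and $\mu\ne0$, every pair $(h,\xi)$ at a point with $\Delta\neq0$ determines exactly one germ of a type $\underline{22}$ Einstein metric, and all germs arise in this way.* For fixed $\mu$, two pairs give the same germ if and only if they agree up to a Lorentz transformation and an overall sign. We call $(h,\xi)$ the data of the solution.

### 3.3 Killing vectors and constants

Equations (10) give
$$\nabla x=2h_x\xi,\qquad\nabla y=2h_y\xi,\qquad\nabla_X(h\xi)=|\xi|^2X-\langle X,\xi\rangle\xi+hGX.\tag{11}$$
Define $w=\frac12\star(h\wedge h)$ and $\eta=(x+y+h^2)\xi$. Then $hw=0$ and $|w|^2=-xy$. We have $\nabla_Xw=NX$, where $N=\pm\star(\xi\wedge h)$, and
$$\nabla_X\eta=\big(\xi\wedge h\xi+|\xi|^2h+(x+y+h^2)G\big)X.\tag{12}$$
So $\xi$, $\eta$ and $w$ are Killing vectors. They commute, because any Killing vector preserves $C$, and hence $h$, $\xi$, $\eta$ and $w$.

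Let $E=\langle\xi,w\rangle$. Differentiating $hw=0$ gives $hNX=-EX+\langle X,w\rangle\xi$. If $xy\ne0$, the unique skew solution is
$$xy\,N=E\,(yh_x+xh_y)-\big((yh_x+xh_y)\xi\big)\wedge w.\tag{13}$$

The following three functions are constant:
$$E,\qquad c=|\xi|^2+2\Phi,\qquad b=|h\xi|^2+\lambda(x^2+xy+y^2)-c(x+y)+\frac{\mu x}\Delta.\tag{14}$$
For $E$ this follows from $Gw=N\xi=0$, and for $c$ from $\nabla\Phi=G\xi$. For $b$ it follows from
$$d|h\xi|^2=|\xi|^2(dx+dy)-\Big(\lambda+\frac\mu{\Delta^2}\Big)x\,dx-\Big(\lambda-\frac\mu{\Delta^2}\Big)y\,dy,$$
which is a consequence of (11).

### 3.4 The metrics

On a dense open set, one of the four cases below holds locally. We shall use the fact that a smooth limit of solutions of (10) is a solution, provided that $g$ remains non-degenerate and $\Delta\ne0$.

**Neither eigenvalue constant**

We may assume that $dx$, $dy$ and $xy$ are non-zero. Write $\xi=\xi_x+\xi_y-Ew/(xy)$, with $\xi_x$ and $\xi_y$ in the planes of $h_x$ and $h_y$. Solving (14) gives
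$$|\xi_x|^2=\frac{A(x)}{x(x-y)},\qquad|\xi_y|^2=\frac{B(y)}{y(y-x)},\tag{15}$$
where
$$B(s)=-\lambda s^3+cs^2+bs-E^2,\qquad A(s)=B(s)+\mu s.$$
The plane of $h_y$ is spacelike, so $B(y)>0$.

Suppose that $A(x)\ne0$. Then $\nabla x,\nabla y,\xi_x,\xi_y,w$ is an orthogonal frame, with $|\nabla x|^2=4x|\xi_x|^2$ and $|\nabla y|^2=4y|\xi_y|^2$. Moreover,
$$\eta=y\xi_x+x\xi_y-\frac{(x+y)E}{xy}\,w.$$
By (9), (12) and (13), the two-forms $d\xi$, $d\eta$ and $dw$ vanish on the pair $(\nabla x,\nabla y)$. The distribution orthogonal to the three Killing vectors is therefore integrable. Choosing coordinates with $\xi=\partial_t$, $\eta=\partial_\phi$ and $w=\partial_v$, we read off
$$\begin{aligned}g={}&\frac{(x-y)\,dx^2}{4A(x)}+\frac{(y-x)\,dy^2}{4B(y)}+\frac{A(x)}{x(x-y)}(dt+y\,d\phi)^2+\frac{B(y)}{y(y-x)}(dt+x\,d\phi)^2\\&-xy\Big(dv-\frac{E}{xy}\big(dt+(x+y)\,d\phi\big)\Big)^2,\end{aligned}\tag{16}$$
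and $2h=dx\wedge(dt+y\,d\phi)+dy\wedge(dt+x\,d\phi)$. This is the Kerr–NUT–(A)dS metric [8]. Conversely, wherever (16) is Lorentzian we can choose data satisfying (15), so (16) is a solution by section 3.2.

If instead $A(x)$ vanishes on an open set, then $\lambda=c=E=0$ and $b=-\mu>0$. Also $x=-r^2$, and $\xi_x$ is null and non-zero. Such data are determined, up to equivalence, by $x$ and $y$. To realise them, take (16) with $\lambda=c=E=0$ and $b=\epsilon-\mu$. Replace $t$ by $t+r^3/(3\epsilon)$ and $\phi$ by $\phi+r/\epsilon$. This leaves $h$ unchanged, and as $\epsilon\to0$ the metric tends to
$$g=-2\,dr\,(dt+y\,d\phi)+\frac{(y+r^2)\,dy^2}{4|\mu|y}+\frac{|\mu|\,(dt-r^2d\phi)^2}{y+r^2}+r^2y\,dv^2.\tag{17}$$
By uniqueness, this is the only solution. It is the exceptional metric of [6].

In the remaining cases one eigenvalue, $z_0$, is constant, and the other, $z$, may be taken to be non-zero. Write $h=h_z+h_0$, $\delta=z-z_0$ and $m=\mu\operatorname{sgn}\delta$, so that
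$$G=(\lambda+m/\delta^2)h_0+(\lambda-m/\delta^2)h_z.$$

**Simple $h$**

Suppose that $w\equiv0$. Then $h_0=0$, $z_0=0$ and $N=0$, so $\xi$ lies in the plane of $h$. If $\xi\not\equiv0$, then $z$ is not constant, and $|\xi|^2=c-\lambda z-m/z$ is non-zero on a dense set. These data are realised by the Schwarzschild metric ($z<0$) and its bubble ($z>0$),
$$g=\frac{dz^2}{4zf}+f\,dt^2+z\,g_3,\qquad f=c-\lambda z-\frac mz,\tag{18}$$
where $g_3$ has constant curvature $c$ and $h=\frac12dz\wedge dt$. Indeed, $h$ is the usual closed conformal Killing–Yano tensor of (18), with $\xi=\partial_t$. The curvature operator has eigenvalues $\lambda+3m/z^2$, $\lambda-m/z^2$ and $\lambda+m/z^2$ on radial, mixed and tangential planes, as does $dG$.

If $\xi\equiv0$, then $h$ is parallel and $G=0$. Hence $\lambda=m/z^2\neq0$ and
$$g=g_2+g_3,\tag{19}$$
where $g_2$ and $g_3$ have constant curvatures $4\lambda$ and $2\lambda$.

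**One eigenvalue constant**

Now let $w\neq0$. Since $h_0\xi=0$, there is a function $\kappa$ such that
$$\xi=\xi_z-\frac\kappa zw,\qquad N=\kappa h_0+\frac{\kappa z_0}zh_z-\frac1z\,h\xi\wedge w,\tag{20}$$
with $\xi_z$ in the plane of $h_z$. The second formula follows from (13). It extends to $z_0=0$ because $N$ is polynomial in the data.

We find that $\Xi=\eta-z_0\xi+\kappa w$ vanishes. Thus $\kappa w$ is Killing, and so $\kappa$ is constant. At any point where the data have the form (20), equation (12) and the identity $\xi_z\wedge h\xi_z=-|\xi_z|^2h_z$ give
$$\nabla\Xi=\big(|\xi_z|^2-f\big)h_0,\qquad f=-\delta\Big(\lambda+\frac{\kappa^2}z+\frac m{\delta^2}\Big).\tag{21}$$
Hence $|\xi_z|^2=f$.

Conversely, suppose that (20) and $|\xi_z|^2=f$ hold at one point, and define $\Xi$ using the values of $z_0$ and $\kappa$ there. This Killing vector vanishes to first order at the point, so it vanishes identically. Applying $h_0$ to it gives $h_0\xi=0$ nearby, so the eigenvalue $z_0$ is constant. Thus all such data occur.

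Assume that $z$ is not constant. We may then take $f\ne0$.

First let $z_0\ne0$, and let $\Pi$ be the plane of $h_0$. Its orthogonal complement is spanned by the commuting vectors $\nabla z$, $\xi$ and $w$. By (11) and (21),
$$|\nabla z|^2=4zf,\qquad\nabla_X\nabla z=\frac{2zf}{\delta}X\quad(X\in\Pi).$$
It follows that $g|_\Pi/\delta$ descends to a metric $g_2$ on the two-dimensional space of leaves. The form $\omega=h_0/\delta$ is $\sqrt{|z_0|}$ times its area form.

The one-forms dual to $\xi$ and $w$ are
$$\theta=\frac{\xi_z}f,\qquad\sigma=-\frac w{zz_0}+\frac\kappa z\theta.$$
Both $d\theta$ and $d\sigma$ annihilate $\xi$ and $w$. Evaluating them on the span of $\nabla z$ and $\Pi$, using $d\xi=-2G$ and $dw=-2N$, gives $d\theta=2\omega$ and $d\sigma=2\kappa\omega/z_0$.

By (10), the sectional curvature of $\Pi$ is $\lambda+m/\delta^2+4mz_0/\delta^3$. The Gauss equation for the level sets of $z$ and O'Neill's formula [16] then give the Gauss curvature $K$ of $g_2$:
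$$\frac K\delta=\lambda+\frac m{\delta^2}+\frac{4mz_0}{\delta^3}+\frac{zf}{\delta^2}+\frac34\Big(\frac{4z_0f}{\delta^2}-\frac{4\kappa^2}z\Big)=-\frac{4(\kappa^2+\lambda z_0)}\delta.$$
Therefore, with $d\mathcal A=\omega$ and $K=-4(\kappa^2+\lambda z_0)$,
$$g=\frac{dz^2}{4zf}+f\theta^2-zz_0\Big(\sigma-\frac\kappa z\theta\Big)^2+\delta\,g_2,\qquad\theta=dt+2\mathcal A,\quad\sigma=dv+\frac{2\kappa}{z_0}\mathcal A,\tag{22}$$
and $h=\frac12d(\delta\,\theta)$. The metric $\delta g_2$ is Riemannian if $z_0>0$ and Lorentzian if $z_0<0$. For $z<0$, (22) is the equal-rotation solution of [6].

Now let $z_0=0$, so that $h_0$ is null and $z>0$. The data are determined, up to equivalence, by $z$ and $\kappa$. We realise them by letting $z_0\to0^-$ in (22). Let $I(\rho)$ solve
$$I''=2\kappa+4(\kappa^2+\lambda z_0)I,\qquad I(0)=0,\quad I'(0)=1.$$
Then $I'^2=(1+2\kappa I)^2+4\lambda z_0I^2$. For $z_0<0$ we may take $g_2=d\rho^2+I'^2du^2/z_0$ and $\mathcal A=I\,du$. After replacing $v$ by $v+u/z_0$, the metric (22) becomes
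$$g=\frac{dz^2}{4zf}+\Big(f-\frac{\kappa^2z_0}z\Big)\theta^2+2\kappa\nu\theta-\nu^2+\delta\big(d\rho^2-z_0dv^2-2(1+2\kappa I)\,du\,dv+4\lambda I^2du^2\big),$$
where $\nu=z_0dv+(1+2\kappa I)du$. This metric and $h$ are regular at $z_0=0$, and $w=\partial_v$ remains non-zero. The limit is
$$g=\frac{dz^2}{4zf}+f\theta^2+2\kappa e^{2\kappa\rho}\theta\,du-e^{4\kappa\rho}du^2+z\big(d\rho^2-2e^{2\kappa\rho}du\,dv+4\lambda I^2du^2\big),\tag{23}$$
with
$$f=-\lambda z-\kappa^2-\frac mz>0,\qquad\theta=dt+2I\,du,\qquad I=\frac{e^{2\kappa\rho}-1}{2\kappa},$$
and $I=\rho$ if $\kappa=0$. It has the required data by continuity, so it is the only solution.

**Both eigenvalues constant**

Here $w\neq0$ and $\xi=\alpha w$ with $\alpha$ constant. By (20), $N=-\alpha(yh_x+xh_y)$, and $G=\alpha N$ becomes
$$\lambda=-\tfrac12\alpha^2(x+y),\qquad\mu=-\tfrac12\alpha^2\Delta^3.\tag{24}$$
In particular $\alpha\ne0$. Conversely, if $\xi=\alpha w$ and (24) hold at a point, the Killing vector $\xi-\alpha w$ vanishes to first order there. It is then zero, and $x$ and $y$ are constant.

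Suppose that $xy\ne0$. Since $\nabla_Xh=\alpha X\wedge w$, the form $h$ is parallel on the quotient by $w$, which is therefore a product of two surfaces. Using $dw=-2N$, we find
$$g=g_x+g_y-xy\,(dv+\mathcal A)^2,\qquad d\mathcal A=-2\alpha\Big(\frac{h_x}x+\frac{h_y}y\Big).\tag{25}$$
Here $h_x$ and $h_y$ are $\sqrt{|x|}$ and $\sqrt y$ times the area forms of $g_x$ and $g_y$, and $g_x$ is Lorentzian if $x<0$. The plane of $h_x$ has sectional curvature $-\alpha^2(2x+y)$, and O'Neill's formula adds $-3\alpha^2y$. The same holds with $x$ and $y$ exchanged, so the Gauss curvatures are
$$K_x=-2\alpha^2(x+2y),\qquad K_y=-2\alpha^2(y+2x).$$

If $x=0$, we may normalise $y=1$ and $\alpha>0$, and the data are determined by $\alpha$. In (25) with $x<0$, take $g_x=d\rho^2+e^{2a\rho}du^2/x$ and $h_x=e^{a\rho}d\rho\wedge du$, where $a=\sqrt{-K_x}$. Letting $x\to0$ gives
$$g=g_y+d\rho^2+2e^{2\alpha\rho}du\,(dv-2\alpha\mathcal B)+\tfrac12e^{4\alpha\rho}du^2.\tag{26}$$
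Here $g_y$ has curvature $-2\alpha^2=4\lambda$ and area form $d\mathcal B$. As before, this is the only solution with these data.

In summary, *the type $\underline{22}$ Einstein spacetimes are, locally on a dense open set, exactly the Lorentzian metrics (16)–(19), (22), (23), (25) and (26).*

## 4 Classification of type $\underline{11}\,\underline{11}$ solutions

As in [3], we separate the two degenerate normal forms of section 2.2.

### $V$ null

Let $F\propto\ell\wedge e$, where $\ell\propto V$ is null and $e$ is a unit vector in the screen $\ell^\perp/\ell$. By (3), the Weyl tensor, viewed as a two-form with values in endomorphisms, is
$$C(X\wedge Y)=\langle\ell,X\rangle\Theta(Y)-\langle\ell,Y\rangle\Theta(X),\qquad\Theta(X)=\ell\wedge\Omega X\quad(X\in\ell^\perp).$$
Here $\Omega$ is an endomorphism of the screen, equal to a non-zero multiple of $1-3e\otimes e$. In particular it is invertible.

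Evaluate the Bianchi identity on $n,X,Y$, where $\langle\ell,n\rangle=1$ and $X,Y\in\ell^\perp$. Modulo multiples of $\ell$, it gives
$$\nabla_X\ell\wedge\Omega Y=\nabla_Y\ell\wedge\Omega X.\tag{27}$$
Taking $X=\ell$ shows that $\ell$ is geodesic. Then (2) shows that its optical matrix vanishes. We may therefore rescale $\ell$ so that
$$\ell=du,\qquad\nabla_a\ell_b=\ell_aT_b+T_a\ell_b,\qquad\langle T,\ell\rangle=0.\tag{28}$$

The level sets of $u$ are totally geodesic. For $X,Y$ tangent to one of them, $R(X,Y)=\lambda X\wedge Y$. This has two consequences. First, the space of null generators of each level set is a three-manifold of constant curvature $\lambda$. We call it a wavefront and denote its connection by $D$. Second, $R(X,Y)\ell=0$, so $T=-d\log|Q|$ along the level sets for some function $Q$ with $\ell(Q)=0$. Thus $Q\ell$ is parallel along them.

Since $d\ell=0$, the Bianchi identity now says that $\Theta$ is covariantly closed on each level set. Equivalently,
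$$S=\Omega/Q=a^{-3}(1-3e\otimes e)\tag{29}$$
is constant along the generators and satisfies the Codazzi equation $(D_XS)Y=(D_YS)X$ on each wavefront. Equation (29) defines the function $a$.

Codazzi tensors with two eigenvalues are well understood [16, chapter 16], and here the equation is easily solved. Taking $X,Y\perp e$ gives $X(a)=0$. Taking $X\perp e$ and $Y=e$ gives $D_ee=0$ and $D_Xe=(e(a)/a)X$. So $e=D\rho$, $a=a(\rho)$, and the wavefront metric is $d\rho^2+a^2g_2$. Constant curvature gives $a''=-\lambda a$, so $\epsilon=a'^2+\lambda a^2$ is constant on each wavefront.

For a function $H(\rho)$, the operator $D^2H+\lambda H$ has eigenvalues $H''+\lambda H$ along $e$ and $a'H'/a+\lambda H$ across it. Hence
$$D^2H+\lambda H=\begin{cases}-\epsilon^2S,&H=(\epsilon-2\lambda a^2)/a,\\4\lambda S,&H=a^{-3},\quad\epsilon=0,\\2a^3S,&H=|\mathbf x|^2-3\rho^2,\quad\epsilon=\lambda=0,\end{cases}\tag{30}$$
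where $\mathbf x$ is a Cartesian position vector in the last line. On a dense open set, $\epsilon(u)$ is locally either non-zero or identically zero. Multiplying the appropriate $H$ by a function of $u$, we obtain a smooth solution of $D^2H+\lambda H=-2S$.

In appendix B we show that, for any $H$ with $\ell(H)=0$, adding $QH\,du^2$ to the metric preserves (28) and the above form of the curvature, and changes $\Omega$ to
$$\tilde\Omega=\Omega-\tfrac12Q\,(D^2H+\lambda H).\tag{31}$$
Thus $g_0=g-QH\,du^2$ has constant curvature. That type N Kundt Einstein spacetimes are of Kerr–Schild form is known [15]. The new information is the profile $H$.

Represent $g_0$ as the quadric $|\mathsf X|^2=1/\lambda$ in flat six-dimensional space, or as Minkowski space with position vector $\mathsf X$ if $\lambda=0$. The null vector $k=-Q\ell$ is constant in the flat space along each level set of $u$. Therefore
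$$\langle\mathsf X,k(u)\rangle=c(u),\qquad Q=\langle\mathsf X,k'(u)\rangle-c'(u),\tag{32}$$
with $c=0$ if $\lambda\ne0$, and
$$g=g_0+QH\,du^2.\tag{33}$$

It remains to express $H$ in terms of $\mathsf X$. We have $D_X(ae)=a'X$ for all $X$. If $\lambda\neq0$, then $P=-a'/\lambda$ satisfies $DP=ae$ and $D^2P=-\lambda P$. It is therefore a linear function, $P=\langle\mathsf X,p(u)\rangle$, with $p$ orthogonal to $k$ and not parallel to it. Then $a^2=|p|^2-\lambda P^2$ and $\epsilon=\lambda|p|^2$. If $\lambda=0$, then $ae$ is either radial about a point $\mathsf Z(u)$ of the hyperplane (32), or constant. Thus
$$H=\mathcal M(u)\times\begin{cases}\dfrac{|p|^2-2\lambda P^2}{\sqrt{|p|^2-\lambda P^2}},&\lambda\ne0,\ |p|^2\neq0,\\[2ex]P^{-3},&\lambda<0,\ |p|^2=0,\\[1ex]|\mathsf X-\mathsf Z(u)|^{-1},&\lambda=0,\\[1ex]|\mathsf X-\mathsf Z(u)|^2-3\langle\mathsf X-\mathsf Z(u),e(u)\rangle^2,&\lambda=0,\end{cases}\tag{34}$$
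where $\mathcal M\neq0$. In the last line $\mathsf Z(u)$ is again a point of the hyperplane, and $e(u)$ is a unit vector orthogonal to $k(u)$.

Conversely, take any null curve $k(u)$, and any $c$, $p$, $\mathsf Z$, $e$ and $\mathcal M$ subject to these conditions. Where $Q\ne0$, (32) defines a function $u$ satisfying (28). By (30) and (31), the metric (33) is Einstein and has a Weyl tensor of the required form.

In summary, *the null solutions are, locally on a dense open set, exactly the metrics (32)–(34).* The profiles are the five-dimensional versions of those of Aichelburg–Sexl, Hotta–Tanaka and Kaigorodov [17], and of a plane wave. Their strength and centre may vary freely from one wavefront to the next.

### $V$ timelike

Normalise $|V|^2=-1$, and let $\Lambda^\pm$ be the self-dual and anti-self-dual two-forms on $V^\perp$. Choose anticommuting complex structures $J_1,J_2,J_3$ spanning $\Lambda^+$, with $J_1\propto F$. By (3),
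$$C(\beta)=\sum_ic_i\langle J_i,\beta\rangle J_i,\qquad(c_1,c_2,c_3)\propto(2,-1,-1).$$
Put $BX=\nabla_XV$. Differentiating $C(\beta)V=0$ and using the Bianchi identity gives
$$C(X\wedge Y)BZ+C(Y\wedge Z)BX+C(Z\wedge X)BY=0.\tag{35}$$
Taking $Z=V$ shows that $BV=0$.

For $X,Y,Z\perp V$, the cyclic sum of $\langle J_i,X\wedge Y\rangle Z$ is $J_i\star(X\wedge Y\wedge Z)$. So (35) becomes $\sum_ic_iJ_iBJ_i=0$. Write $B=B_0+\sum_jJ_jB_j$, where $B_0$ and the $B_j$ commute with all the $J_i$. Since $\sum c_i=0$, the equation reduces to $\sum_jc_jJ_jB_j=0$, and so $B_j=0$. The endomorphisms commuting with $\Lambda^+$ are spanned by the identity and $\Lambda^-$. Therefore, on $V^\perp$,
$$B=\vartheta+\omega,\qquad\omega\in\Lambda^-,\qquad\omega^2=-n^2,$$
for functions $\vartheta$ and $n$.

Let $D$ now be the connection induced on $V^\perp$. The Ricci identity is $(\nabla_XB)Y-(\nabla_YB)X=\lambda(X\wedge Y)V$. For $X,Y\perp V$ it reads
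$$(D_X\omega)Y-(D_Y\omega)X=Y(\vartheta)X-X(\vartheta)Y.$$
The unique skew solution is $D_X\omega=X\wedge D\vartheta$, where $D\vartheta$ is the part of the gradient orthogonal to $V$. The left-hand side is anti-self-dual and the right-hand side is simple, so both vanish. Together with the components along $V$, this gives
$$D\vartheta=0,\qquad D_X\omega=0,\qquad V(\vartheta)+\vartheta^2-n^2=\lambda,\qquad D_V\omega=-2\vartheta\omega.\tag{36}$$

Suppose that $\omega=0$. Then $V=\partial_t$ is hypersurface orthogonal, $\vartheta=\dot a/a$ for a function $a(t)$, and
$$g=-dt^2+a(t)^2\gamma,\qquad\ddot a=\lambda a.\tag{37}$$
By the Gauss equation, $\gamma$ is an Einstein four-metric with $\operatorname{Ric}=3(\lambda a^2-\dot a^2)\gamma$ and $W^-=0$, and its $W^+$ is proportional to $C$. The same equation shows that any such $\gamma$, with $W^+$ non-zero and having a double eigenvalue, gives a solution. These are the solutions of [3].

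Suppose that $\omega\neq0$. Then $V^\perp$ is not integrable, so a function that is constant along $V^\perp$ is constant. This applies to $\vartheta$ and $n$, and (36) gives $\vartheta=0$ and $\lambda=-n^2<0$. Thus $V$ is a unit Killing vector, and $J=\omega/n$ is a parallel complex structure for the quotient metric $\gamma$. We obtain
$$g=-(dt+\mathcal A)^2+\gamma,\qquad d\mathcal A=2\sqrt{-\lambda}\,J.\tag{38}$$

For orthonormal $X,Y\perp V$, O'Neill's formula gives the sectional curvature of $\gamma$ as
$$\lambda\big(1+3\langle JX,Y\rangle^2\big)+\langle C(X\wedge Y),X\wedge Y\rangle.$$
The first term is the curvature of the complex hyperbolic plane, whose Weyl tensor acts only on the half of the two-forms containing $J$. Hence $\gamma$ is Kähler–Einstein, with $\operatorname{Ric}=6\lambda\gamma$, anti-self-dual Kähler form and $W^+=C$.

Conversely, let $\gamma$ be any such Kähler–Einstein metric with $W^+$ non-zero and having a double eigenvalue. For the metric (38), equations (36) hold, so $R(X,Y)V=\lambda(X\wedge Y)V$ for all $X$ and $Y$. The $W^-$ of a Kähler metric with anti-self-dual Kähler form is fixed by its scalar curvature. O'Neill's formula therefore shows that (38) is Einstein with $C=W^+$. It is a Lorentzian Einstein–Sasaki metric [18].

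This family is not empty. The product of two hyperbolic planes of curvature $6\lambda$ is Kähler for both orientations, so its $W^+$ is non-zero and has a double eigenvalue. The resulting spacetime is the limit $x\to y$ of (25). The line spanned by $V$ is determined by the Weyl tensor, and it twists, so this spacetime is not of the form (37). It is a counterexample to the classification in [3], where the argument fails at the step that sets the twist of $V$ to zero.

In summary, *a timelike solution is either a warped product (37) over a half conformally flat Einstein metric, or an Einstein–Sasaki spacetime (38) over a Kähler–Einstein metric. In both cases the only further condition is that $W^+$ of the base is non-zero and has a double eigenvalue.* Einstein four-metrics for which both $W^+$ and $W^-$ have a repeated eigenvalue are themselves known explicitly [19].

Together with sections 2 and 3, this proves the statement in the introduction.

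## A Clifford algebra and Bianchi identity

We have $\{\Gamma_a,\Gamma_b\}=2g_{ab}$. Charge conjugation defines a skew form $(\cdot,\cdot)$ on spinors, whose phase is chosen so that $(j\psi,j\chi)=\overline{(\psi,\chi)}$. The matrices $1$ and $\Gamma_a$ span the self-adjoint endomorphisms. The $\Gamma_{ab}$ span the skew-adjoint ones, and so do the $\Gamma_{abc}$. With $\hat X=X_a\Gamma^a$,
$$\begin{gathered}{}[\hat F,\hat X]=\widehat{FX},\qquad\widehat{X\wedge Y}=\tfrac14[\hat X,\hat Y],\qquad\operatorname{tr}\hat F\hat G=-\langle F,G\rangle,\qquad\operatorname{tr}\hat X\hat Y=4\langle X,Y\rangle,\\\Gamma^a\hat X\Gamma_a=-3\hat X,\qquad\Gamma^a\hat F\Gamma_a=\hat F.\end{gathered}\tag{A.1}$$
Applying the last identity to $\hat\beta_\chi=-(\chi,\cdot)\chi$ gives the Fierz identity
$$(\Gamma_a\chi,\cdot)\,\Gamma^a\chi=(\chi,\cdot)\,\chi.\tag{A.2}$$

For any field of Weyl tensors,
$$\Gamma^e\Gamma^{ab}\nabla_eC_{abcd}=\Gamma^{eab}\nabla_eC_{abcd}+2\Gamma^b\nabla^aC_{abcd}.$$
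The matrices on the right are linearly independent, and the second coefficient is a trace of the first. So this expression vanishes exactly when $\nabla_{[e}C_{ab]cd}=0$. In spinor notation, the condition is $(\Gamma^e)^A{}_E\nabla_e\Psi^E{}_{BCD}=0$. If $\Psi=q_F^2$, then $\Psi^E{}_{BCD}\psi^B\psi^C\psi^D$ is a constant multiple of $q_F(\psi)(\hat F\psi)^E$, which gives (5).

## B Curvature of a Kerr–Schild deformation

Assume (28), and let $\tilde g=g+\mathcal H\,\ell\otimes\ell$ with $\ell(\mathcal H)=0$. Put $Z=\nabla\mathcal H+\mathcal HT$. The formula for the difference of two Levi-Civita connections gives
$$\tilde\nabla_Y-\nabla_Y=\tfrac12\langle\ell,Y\rangle\,\ell\wedge Z+\tfrac12\nabla_Y(\mathcal H\,\ell\otimes\ell).$$
This endomorphism annihilates $\ell$ on both sides, so (28) is preserved. The map $L=1+\frac12\mathcal H\,\ell\otimes\ell$ is an isometry from $\tilde g$ to $g$ on each tangent space, and
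$$L\tilde\nabla_YL^{-1}=\nabla_Y+\tfrac12\langle\ell,Y\rangle\,\ell\wedge Z.$$
Since $d\ell=0$, the curvature of this connection is
$$L\tilde R(X,Y)L^{-1}=R(X,Y)+\tfrac12\langle\ell,Y\rangle\nabla_X(\ell\wedge Z)-\tfrac12\langle\ell,X\rangle\nabla_Y(\ell\wedge Z).$$
To obtain $\tilde C$ as defined by (1), we subtract $\lambda\,LX\wedge LY$. The result is zero if $X,Y\in\ell^\perp$. If $X\in\ell^\perp$ and $Y=n$, it is
$$-\ell\wedge\Omega X+\tfrac12\,\ell\wedge\big(D_XZ+\langle T,X\rangle Z+\lambda\mathcal HX\big).$$
For $\mathcal H=QH$ we have $Z=Q\,DH$ on the screen, and the bracket equals $Q(D_XDH+\lambda HX)$. This is (31).
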